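\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\erm}{{\mathrm e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TT}{T\overline T}

\title{\boldmath The $c$-theorem and the sign of $\TT$ from modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real energy-momentum spectra on circles of varying length $R$, with non-negative multiplicities and a modular invariant torus partition function. No stress tensor, locality or conformal symmetry is assumed. We show that the trace converges in moving frames. In the absence of a minimal length this produces a $c$-function which is convex and non-increasing in $R^2$, so that $c_{UV}\ge c_{IR}$ follows from modular invariance and positivity alone. Under the relativistic spectrum condition we determine all possible ground state energies. Finally we prove that the $\TT$-deformed spectrum at negative coupling, which describes AdS$_3$ with a radial cutoff, has no real, positive, modular invariant completion. This holds even if Hagedorn growth is allowed and the deformed levels are kept only up to energy $R^{1/3+\epsilon}$.
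\end{abstract}

\section{Introduction and statement of results}\label{s1}

\subsubsection*{Modular invariant spectra.}
Modular invariance is a powerful constraint on a conformal field theory (CFT). It also holds away from criticality, and even in non-local theories such as $\TT$-deformed CFTs, but there it relates the spectra on circles of different lengths and much less has been extracted from it. This paper concerns its consequences in that generality.

Fix a minimal length $R_0\ge0$. A \emph{torus theory} assigns to each $R>R_0$ a non-zero positive measure $\mu_R$ on pairs $(E,P)\in\mathbb R\times(2\pi/R)\mathbb Z$. The points of its support are the \emph{levels} on a circle of length $R$. We require:
\begin{enumerate}
\item[(i)] The partition function
\be
Z(R,\beta,\theta)=\int\erm^{-\beta E+\ii\theta P}d\mu_R
\ee
converges absolutely for $\beta>R_0$.
\item[(ii)] $Z(R,\beta,\theta)=Z(R',\beta',\theta')$ whenever $R,\beta,R',\beta'>R_0$ and the lattices $\mathbb ZR+\mathbb Z(\theta+\ii\beta)$ and $\mathbb ZR'+\mathbb Z(\theta'+\ii\beta')$ differ by a rotation.
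\item[(iii)] The lowest energy $E_0(R)$ is finite, and $\liminf_{R\to\infty}E_0(R)/R>-\infty$.
\end{enumerate}
When $\mu_R$ counts the states of a discrete spectrum, (iii) follows from (i) and (ii). In all cases the vacuum energy density $\rho=\lim E_0(R)/R$ exists. Both facts are shown in Sec.~\ref{s3.1}. Subtracting $\rho R$ from every energy preserves the axioms, so we set $\rho=0$ throughout. No regularity in $R$ is assumed.

It is convenient to describe a level by
\be
a=-\frac{R}{4\pi}(E+P)\,,\qquad b=-\frac R{4\pi}(E-P)\,,\qquad b-a\in\mathbb Z\,.
\ee
The levels then form a closed set $\Sigma_R$ in the $(a,b)$ plane. In a CFT, $a=c/24-h$ and $b=\bar c/24-\bar h$.

We say that a theory \emph{flows to} $(c,\bar c)$ as $R\to\infty$, or as $R\to0$, if in that limit
\begin{itemize}
\item $RE_0(R)$ stays bounded;
\item the distance from $(c/24,\bar c/24)$ to $\Sigma_R$ tends to zero;
\item every finite limit point of the sets $\Sigma_R$ has $a\le c/24$ and $b\le\bar c/24$.
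\end{itemize}
This holds if the low-lying spectrum tends to that of a unitary CFT with these central charges. It also holds for a non-unitary CFT in which one state minimizes both $h$ and $\bar h$, and then $c,\bar c$ are the effective central charges.

\subsubsection*{Boosted traces.}
The trace in a moving frame is
\be
W_R(x,y)=\int\erm^{-\frac12x(E+P)-\frac12y(E-P)}d\mu_R\,.
\ee
The axioms do not mention it unless $x=y$, and a priori it could diverge.

\medskip\noindent{\bf Theorem 1 (boosted traces).} \emph{For every torus theory there is an open convex subset $\Omega$ of the quadrant $x,y>0$ on which}
\be\label{F}
F(x,y)\equiv\sup_{(a,b)\in\Sigma_{\sqrt{xy}}}\Big(\frac ax+\frac by\Big)=\lim_{R\to\infty}\frac{\log W_R(x,y)}{2\pi R}<\infty\,.
\ee
\emph{The function $F$ is convex on $\Omega$ and non-increasing in each variable. If $R_0=0$ then $\Omega$ is the whole quadrant. Otherwise one may take $\Omega=\{(xy)^{3/2}>128R_1^2(x+y)\}$ for any $R_1>R_0$.}

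\subsubsection*{The $c$-theorem.}
Define
\be
c(R)=-\frac{6R}\pi\inf(E+P)\,,\qquad\bar c(R)=-\frac{6R}\pi\inf(E-P)\,,
\ee
where the infima run over the levels at length $R$.

\medskip\noindent{\bf Theorem 2 (modular $c$-theorem).} \emph{In a torus theory with $R_0=0$, $c(R)$ and $\bar c(R)$ are convex non-increasing functions of $R^2$, with values in $(-\infty,+\infty]$. If the theory flows to $(c_{UV},\bar c_{UV})$ as $R\to0$ and to $(c_{IR},\bar c_{IR})$ as $R\to\infty$, then}
\be
c_{UV}=c(0^+)\ge c(R)\ge c_{IR}\,,\qquad\bar c_{UV}=\bar c(0^+)\ge\bar c(R)\ge\bar c_{IR}\,.
\ee

If all levels obey the \emph{spectrum condition} $E-E_0(R)\ge|P|$, then both functions equal the usual finite-size scaling function $c_{\rm eff}(R)=-6RE_0(R)/\pi$. In that case we can identify every constraint on the ground state.

\medskip\noindent{\bf Theorem 2a (ground state energies).} \emph{A real function on $(0,\infty)$ is the scaling function $c_{\rm eff}(R)$ of a torus theory with $R_0=0$ obeying the spectrum condition if and only if it is non-negative, non-increasing, and convex as a function of $R^2$.}

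\subsubsection*{Negative coupling.}
The $\TT$ deformation \cite{SZ,CNST} sends a CFT level $(E^0,P)$ to
\be\label{TT}
E^\lambda=\frac R{2\lambda}\left(\sqrt{1+\frac{4\lambda E^0}R+\frac{4\lambda^2P^2}{R^2}}-1\right).
\ee
The sign convention is that of \cite{Cardy}. For $\lambda>0$ these levels form a torus theory with $R_0>0$. For $\lambda<0$, the sign which corresponds to a radial cutoff in AdS$_3$ \cite{MMV}, they become complex at energies of order $R/|\lambda|$. One would like to discard the complex levels and restore modular invariance by adding new heavy states. The obstruction is the following general bound.

\medskip\noindent{\bf Theorem 3 (infrared bound).} \emph{Suppose that a torus theory, with any $R_0$, flows to $(c,\bar c)$ as $R\to\infty$. Then for each fixed $s>0$}
\be\label{T3}
\lim_{R\to\infty}\ \sup_{(a,b)\in\Sigma_R}\Big(a+\frac{s\,b}{R^2}\Big)=\frac c{24}\,.
\ee
\emph{Suppose also that the levels in each fixed bounded region of the $(a,b)$ plane obey $a\le c/24+O(R^{-2})$. Then the supremum is at most $c/24+O(R^{-2/3+\epsilon})$ for every $\epsilon>0$.}

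\medskip
Thus the bound $h\ge0$, assumed only for low-lying levels, extends asymptotically to all levels of bounded energy and momentum density.

Now take a unitary CFT with discrete spectrum and $c=\bar c>0$, and let $0<\nu<1$. A \emph{completion with cutoff $R^\nu$} is a torus theory, with any $R_0$, whose levels at large $R$ consist of
\begin{itemize}
\item the deformed levels (\ref{TT}) of all CFT states with $E^0\le R^\nu$;
\item any further levels, discrete or continuous, provided that the infimum of $RE$ over them tends to $+\infty$ with $R$.
\end{itemize}
The second condition says only that the additional states decouple in the infrared.

\medskip\noindent{\bf Theorem 3a (no completion).} \emph{If $\lambda<0$ and $\nu>\frac13$, there is no completion with cutoff $R^\nu$.}

\medskip
In particular, truncating at an energy of order $R/|\lambda|$ cannot be repaired by adding states at or above that scale. The inconsistency appears much earlier, in states whose energy density tends to zero.

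\subsubsection*{Origins of this work.}
Cardy \cite{Cardy} established the modular properties of $\TT$-deformed forms at positive coupling. For negative coupling he remarked that a choice of contour retains modular invariance, at the price of a modified spectrum and new singularities. Aharony \emph{et al.}\ \cite{ADGJK} had found that modular invariance fixes the deformation to all orders, with a non-perturbative ambiguity at negative coupling. They observed that the truncation of \cite{MMV} is not modular invariant by itself, and raised the question of ultraviolet completions. The present work began by asking whether any completion can have a real spectrum and positive multiplicities. The convexity needed to answer this also gives Theorem 2.

\subsubsection*{Other related work.}
The known proofs of the $c$-theorem use the stress tensor \cite{Zam,HM} or the entanglement of local regions \cite{CH}. The extension to non-unitary flows in \cite{CDR} requires a local, $\mathcal{PT}$-invariant stress tensor. Theorem 2 uses only the spectrum.

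Thermodynamic $c$-functions were studied in \cite{CNF,Zab}. The closest precedent for Theorem 2 is due to Delacr\'etaz, Fitzpatrick, Katz and Walters \cite{DFKW}. They argued that, when hydrodynamics applies, subluminal sound makes the entropy density divided by temperature a $c$-function and fixes the sign of the $\TT$ coefficient. Their monotonicity is equivalent to the convexity in Theorem 2a. The idea that stability in every frame forbids superluminal sound is also known \cite{HL,GAH}, as are causality arguments for the signs of irrelevant couplings \cite{Adams}. Superluminal sound at $\lambda<0$ was noted in \cite{MMV}. Those arguments presuppose causality or Lorentz covariant equilibrium states, neither of which can be taken for granted in a non-local completion. Here neither is assumed.

For CFTs, boosted traces and modular invariance were combined in \cite{HKS}, and positivity in the crossed channel has recently been studied in \cite{BCM}. Our continuation to moving frames uses the flat tube theorem in the manner of Osterwalder and Schrader \cite{OS}. The comparison argument for Theorem 3 is borrowed from the theory of viscosity solutions \cite{CIL}.

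\subsubsection*{Outline.}
Sec.~\ref{s2} explains the mechanism heuristically and is not used afterwards. Theorem 1 is proved in Sec.~\ref{s3}, Theorems 2 and 2a in Sec.~\ref{s4}, and Theorems 3 and 3a in Sec.~\ref{s5}. Sec.~\ref{s6} contains examples.

\section{Physics motivation}\label{s2}

\subsection{Exchanging space and time in a moving frame}
On a rectangular torus, modular invariance identifies the free energy density at inverse temperature $\ell$ with $E_0(\ell)/\ell$. Positivity then makes $E_0$ concave, which is too weak to order the central charges.

In a moving frame the thermal circle has proper length $\ell=\sqrt{xy}$. If the vacuum dominates in the crossed channel, then
\be\label{Fvac}
F(x,y)=\frac{C(xy)}{24}\Big(\frac1x+\frac1y\Big)\,,\qquad C(R^2)=c_{\rm eff}(R)\,.
\ee
The logarithm of a trace with positive weights is convex in $(x,y)$. At large boost, $y\gg x$, convexity in $y$ reduces to $C''\ge0$. For the vacuum of (\ref{TT}),
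\[
C(u)=c\Big(1+\frac{\pi c\lambda}{6u}+\cdots\Big)\,,
\]
which is concave if $\lambda<0$.

\subsection{Two ways out}
This argument has two gaps. The boosted trace might diverge. Or a level with non-zero momentum might overtake the vacuum in the crossed channel, so that (\ref{Fvac}) fails. The second possibility is exactly what (\ref{TT}) predicts for $\lambda<0$.

The first gap is closed by using the whole modular group. Each primitive cycle of the torus can serve as space, and each choice gives analyticity in a different direction in the space of flat metrics. Three such directions suffice.

The second gap is closed by the quantization of momentum. To restore convexity, the dominant spin $b-a$ would have to grow with $\ell$. Since it is an integer, it must do so through a sequence of first-order transitions. Between transitions $F$ has a rigid form, and convexity of that form limits how fast the spin can grow.

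\section{Proof of Theorem 1}\label{s3}

\subsection{Rectangular tori}\label{s3.1}
Write $Z(R,\beta)=Z(R,\beta,0)$, so that $Z(R,\beta)=Z(\beta,R)$. Fix $R_1>R_0$.

If $\mu_R$ is a counting measure, $E_0(R)$ is finite by (i), and $Z(R,\beta)^{1/\beta}$ is non-increasing in $\beta$. For $R\ge R_1$ this gives
\[
\erm^{-R_1E_0(R)}\le Z(R_1,R)\le Z(R_1,R_1)^{R/R_1}\,,
\]
which proves (iii).

In general, $-E_0(R)=\lim_{\beta\to\infty}\beta^{-1}\log Z(\beta,R)$ is a limit of convex functions of $R$. With (iii), it follows that $\rho$ exists and is finite. Once $\rho=0$, the convex function $-E_0$ is non-increasing.

Put $e_1=\max(0,-E_0(R_1))$ and $M=Z(R_1,R_1)$. For $R,\beta\ge R_1$,
\[
Z(R,\beta)\le\erm^{e_1\beta}Z(R,R_1)=\erm^{e_1\beta}Z(R_1,R)\le M\erm^{e_1(R+\beta)}\,.
\]
Hence, for any $L\ge R_1$,
\be\label{rect}
Z(R,\beta)\le M\erm^{\varepsilon R\beta}\quad\text{for }R,\beta\ge L\,,\qquad\varepsilon=2e_1/L\,.
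\ee

\subsection{Three channels}
We need two classical facts. The first is the L\'evy--Raikov theorem \cite[Thm.~7.1.1]{Luk}. Let $\pi_0$ be a finite positive measure on $\mathbb R$. Suppose that $\int\erm^{\ii\theta P}d\pi_0$ agrees, for small real $\theta$, with a function holomorphic near the segment $[-\ii\omega,\ii\omega]$. Then the integral converges on that segment and equals that function there.

The second is the Malgrange--Zerner flat tube theorem, in the following form.

\medskip\noindent{\bf Lemma 1.} \emph{Let $f(L_0,L_1,L_2)$ be defined on $(L,\infty)^3$. Suppose that in each variable, with the other two real, it extends holomorphically to $\re L_j>L$ with $|f|\le1$. Then $f$ extends holomorphically to $\sum_j|\arg(L_j-L)|<\pi/2$, with $|f|\le1$.}

\medskip\noindent\emph{Proof.} Put $L_j=L+\erm^{\zeta_j}$. By Cauchy's estimates $f$ is continuous for real $\zeta$. Let $g=f\exp(-\sum\zeta_j^2)$. Shifting the $\zeta_j$ contour gives $|\hat g(k)|\le{\rm const}\cdot\erm^{-\pi|k_j|/2}$ for each $j$. The Fourier inversion integral therefore converges for $\sum|\im\zeta_j|<\pi/2$ and supplies the extension. The same argument extends $(f-w)^{-1}$ for any $|w|>1$, so the extension of $f$ omits the value $w$. $\square$

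\medskip\noindent{\bf Lemma 2.} \emph{Let $L\ge R_1$, and let $R,\ell>0$ and $\xi\in\mathbb R$ satisfy}
\be\label{region}
\min(R,\ell)^2>256L^2\cosh\xi\,.
\ee
\emph{Then $W_R(\ell\erm^{-\xi},\ell\erm^{\xi})\le M\exp(\varepsilon R\ell\cosh\xi)$.}

\medskip\noindent\emph{Proof.} Choose positive integers $N,N'$, one of them equal to 1, such that $r=R/N$ obeys
\be\label{rr}
\ell/4\le N'r\le\ell/2\,,\qquad r\ge\min(R,\ell)/4\,.
\ee
This is possible with $N'=1$ if $R\ge\ell/4$, and with $N=1$ otherwise. On $\mathbb Z^2$ consider the linear forms
\[
n_0=m_2\,,\qquad n_1=Nm_1+N'm_2\,,\qquad n_2=Nm_1-N'm_2\,.
\]
They are pairwise independent, and each maps onto $\mathbb Z$. For $L_0,L_1,L_2>L$, give $\mathbb Z^2$ the metric $Q=\sum_jL_j^2n_j^2$.

For each $j$ choose a positively oriented basis $(v_j,w_j)$ of $\mathbb Z^2$ with $n_j(v_j)=0$. Then $n_j(w_j)=\pm1$. In this basis the torus has parameters
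\[
R_j^2=Q(v_j)\,,\qquad R_j\theta_j=Q(v_j,w_j)\,,\qquad\beta_j^2=\min_{t\in\mathbb R}Q(w_j+tv_j)=L_j^2+d_j\,.
\]
Here $R_j$, $\theta_j$ and $d_j\ge0$ do not depend on $L_j$, and $R_j,\beta_j>L$. By (ii), and because $R_j\beta_j$ is the area,
\[
f(L_0,L_1,L_2)=M^{-1}\erm^{-\varepsilon R_j\beta_j}Z(R_j,\beta_j,\theta_j)
\]
is independent of $j$. For $\re L_j>0$ we have $\re(L_j^2+d_j)^{1/2}\ge\re L_j$, because $2(\re\sqrt z)^2=|z|+\re z$ does not decrease under $z\to z+d_j$. Also $|Z(R_j,\beta_j,\theta_j)|\le Z(R_j,\re\beta_j)$. By (\ref{rect}), $f$ therefore satisfies the hypothesis of Lemma 1.

Put $\beta=\ell\cosh\xi$ and $\omega=\ell|\sinh\xi|$. In the standard basis the torus has parameters $(R,\beta,\theta)$ when
\be
L_0^2=\beta^2+\theta^2-N'^2r^2\,,\qquad L_{1,2}^2=\frac r2\Big(r\pm\frac\theta{N'}\Big)\,.
\ee
Let $\theta=\ii\omega'$ with $|\omega'|\le\omega$, and take principal square roots. Then $L_0$ is real, with $L_0^2\ge3\ell^2/4>L^2$. Further, $L_2=\overline{L_1}$ and $\re L_1>|\im L_1|$. By (\ref{region}) and (\ref{rr}),
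\[
(\re L_1-|\im L_1|)^2=\frac r2\left(\sqrt{r^2+\frac{\omega'^2}{N'^2}}-\frac{|\omega'|}{N'}\right)\ge\frac{N'r^3}{4\beta}\ge\frac{\min(R,\ell)^2}{256\cosh\xi}>L^2\,.
\]
Thus $|\arg(L_{1,2}-L)|<\pi/4$, and $(L_0,L_1,L_2)$ lies in the domain of Lemma 1.

It follows that $\theta\mapsto Z(R,\beta,\theta)$ continues from small real $\theta$ to a neighborhood of $[-\ii\omega,\ii\omega]$, where it is bounded by $M\erm^{\varepsilon R\beta}$. The L\'evy--Raikov theorem gives $\int\erm^{-\beta E\pm\omega P}d\mu_R\le M\erm^{\varepsilon R\beta}$, as required. $\square$

\subsection{Exchanging the two circles}
For small real $\phi$, (ii) gives
\[
Z(R,\ell\cos\phi,\ell\sin\phi)=Z(\ell,R\cos\phi,-R\sin\phi)\,.
\]
This is the case $\xi=\ii\phi$ of
\be\label{dual}
W_R(\ell\erm^{-\xi},\ell\erm^\xi)=W_\ell(R\erm^\xi,R\erm^{-\xi})\,.
\ee
The lengths $R$ and $\ell$ stay fixed and real here, so no analyticity in the size of the circle is needed.

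Condition (\ref{region}) is open and symmetric in $R,\ell$. A Laplace transform is holomorphic wherever the real parts of its arguments lie in the interior of its domain of convergence. Both sides of (\ref{dual}) are therefore holomorphic in $\xi$ near the real interval defined by (\ref{region}), and (\ref{dual}) holds on that interval.

Put $x=\ell\erm^{-\xi}$ and $y=\ell\erm^\xi$. For $R\ge\ell$, condition (\ref{region}) says that $(x,y)$ belongs to
\[
\Omega_L=\{(xy)^{3/2}>128L^2(x+y)\}\,,
\]
and (\ref{dual}) becomes
\be
W_R(x,y)=\int\erm^{2\pi R(a/x+b/y)}d\mu_\ell\,.
\ee
Letting $R\to\infty$ gives (\ref{F}) by Laplace's principle. Lemma 2 gives the bound
\be\label{Fbound}
F(x,y)\le\frac{e_1}{2\pi L}(x+y)\quad\text{on }\Omega_L\,,\qquad L\ge R_1\,.
\ee
The set $\Omega_L$ is convex, since $\frac12\log x+\frac12\log y-\log(1/x+1/y)$ is concave. Each $\log W_R$ is convex, so $F$ is convex on $\Omega=\Omega_{R_1}$.

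At fixed $x$, each $\Omega_L$ is a half-line in $y$. Since $L$ is arbitrary, (\ref{Fbound}) implies $\limsup_{y\to\infty}F/y\le0$. A convex function on a half-line with this property is non-increasing. The same applies with $x$ and $y$ interchanged. Finally, if $R_0=0$ the sets $\Omega_{R_1}$ exhaust the quadrant as $R_1\to0$. $\square$

\section{Proof of Theorem 2}\label{s4}
In the rest of the paper we write $u=R^2$ and
\be\label{G}
G(s,u)=\sup_{(a,b)\in\Sigma_{\sqrt u}}\Big(a+\frac{sb}u\Big)=\sqrt s\,F\big(\sqrt s,\,u/\sqrt s\big)\,.
\ee
By Theorem 1, on the open set corresponding to $\Omega$, the function $G$ is continuous, and is convex and non-increasing in $u$. Note that $G(u,u)=-RE_0(R)/2\pi$.

Let $R_0=0$, so that these properties hold for all $s,u>0$. Each level gives the lower bound $G\ge a+sb/u$. For $s<u$ we also have
\[
G(s,u)\le(1-s/u)\sup a+(s/u)\,G(u,u)\,.
\]
Hence $c(R)=24\sup a=24\lim_{s\to0}G(s,u)$. As a pointwise limit, this is convex and non-increasing in $u$. The same holds for $\bar c(R)$, with $x$ and $y$ interchanged.

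Now assume the two flows. There are levels with $a\to c_{IR}/24$ as $R\to\infty$, so monotonicity gives $c(R)\ge c_{IR}$. Likewise $c(0^+)\ge c_{UV}$. It remains to prove $c(R)\le c_{UV}$. This requires control of the levels which escape to infinity as $R\to0$.

By hypothesis $G(s,s)\le B$ for some constant $B$ and all small $s$. Therefore $G(s,u)\le G(s,s)\le B$ for small $s\le u$. Letting $s\to0$ shows that all levels have $a\le B$. Similarly they have $b\le B$.

Fix $0<\kappa<1$. Levels on which $a+\kappa b$ is bounded below now lie in a compact set. The hypothesis on limit points therefore gives
\[
\limsup_{s\to0}G(s,s/\kappa)\le(c_{UV}+\kappa\bar c_{UV})/24\,.
\]
For fixed $u$ and small $s$ we have $G(s,u)\le G(s,s/\kappa)$. Hence $c(R)\le c_{UV}+\kappa\bar c_{UV}$, and we let $\kappa\to0$. The barred inequality is proved in the same way. $\square$

\subsection{Proof of Theorem 2a}
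Under the spectrum condition the ground state has $P=0$ and maximizes both $a$ and $b$. Thus $C(R^2)\equiv c_{\rm eff}(R)=c(R)$ is convex and non-increasing, and (\ref{Fvac}) holds exactly.

Convexity of $F$, applied to the midpoint $(\beta,\beta)$ of $(x,y)$ and $(y,x)$, gives
\[
C(\beta^2)/\beta^2\le C(\ell^2)/\ell^2\qquad\text{for all }\beta\ge\ell=\sqrt{xy}\,.
\]
The left side tends to zero as $\beta\to\infty$, because $\rho=0$. Hence $C\ge0$.

For the converse, let $\tau=(\theta+\ii\beta)/R$ and, for $c\ge0$,
\be\label{Zc}
Z_c=\big((\im\tau)^{1/2}|\eta(\tau)|^2\big)^{-c}\,,
\ee
where $\eta$ is Dedekind's function. This is modular invariant, and $Z_0=1$. For $c>0$ the product $\prod_n(1-q^n)^{-c}$ has non-negative coefficients, and
\[
(\im\tau)^{-c/2}=\Gamma(c/2)^{-1}\int_0^\infty t^{c/2-1}\erm^{-t\im\tau}dt\,.
\]
So $Z_c$ is a torus theory which obeys the spectrum condition and has $c_{\rm eff}=c$.

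Given $C$ as in the theorem, take supporting lines at a countable dense set of points to write
\[
C(u)=\sup_{j\ge1}\,(c_j-\rho_ju)\,,\qquad c_j,\rho_j\ge0\,.
\]
Choose $w_j>0$ such that $w_jZ_{c_j}\le2^{-j}$ for $\theta=0$ and $1/j\le\beta/R\le j$. Then
\be
Z=\sum_jw_j\,\erm^{-\pi\rho_jR\beta/6}\,Z_{c_j}
\ee
converges everywhere. It is modular invariant because $R\beta$ is the area. Its measure is positive, all its levels obey $E-|P|\ge-\pi C(R^2)/6R$, and its support contains $(E,P)=(-\pi C(R^2)/6R,\,0)$. This is the required theory. $\square$

\subsubsection*{Remarks.}
\begin{itemize}
\item The theories just constructed have continuous spectra. We do not claim that every such $C$ arises from a discrete spectrum or a local field theory.
\item Suppose that $G(s,u)$ is differentiable in $s$ at a given $u$. The maximizing level is then $(G-s\partial_sG,\,u\partial_sG)$, which is continuous in $s$. Its spin is an integer, hence constant, so one level maximizes both $a$ and $b$. Thus, if the ground state has $P=0$, the spectrum condition can fail only through a first-order transition at positive temperature.
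\end{itemize}

\section{Proof of Theorem 3}\label{s5}
We now allow any $R_0$. The function (\ref{G}) has the properties stated there on a neighborhood of
\[
\mathcal G=\{0<s\le u,\ su\ge K\}\,,\qquad K=257^2R_1^4\,.
\]
Indeed, on $\mathcal G$ we have $\cosh\xi\le(u/s)^{1/2}$, so $u>256R_1^2\cosh\xi$.

\subsection{A differential inequality from integer spin}

\noindent{\bf Lemma 3.} \emph{Let $\Phi$ be a $C^2$ function such that $G\le\Phi$ near an interior point $(s_0,u_0)$ of $\mathcal G$, with equality at that point. Then, at that point,}
\be\label{ab}
(a,b)=(\Phi-s\Phi_s,\ u\Phi_s)
\ee
\emph{is a level in $\Sigma_{\sqrt u}$, and}
\be\label{key}
\Big(\Phi_{su}+\frac{\Phi_s-\Phi_u}{s+u}\Big)^2\le\Phi_{ss}\Phi_{uu}\,.
\ee

\noindent\emph{Proof.} Let $(s,u)$ be close to $(s_0,u_0)$, and consider levels with $a+sb/u\ge G(s,u)-1$. They also obey $a+\sigma b/u\le G(\sigma,u)$ at $\sigma=s_0\pm d$, for a fixed small $d>0$. They are therefore bounded, uniformly in $(s,u)$. In particular the supremum in (\ref{G}) is attained.

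Take any sequence of points tending to $(s_0,u_0)$, and a maximizing level at each. By continuity of $G$, any limit $(a,b)$ of these levels satisfies $a+\sigma b/u_0\le\Phi(\sigma,u_0)$ for $\sigma$ near $s_0$, with equality at $s_0$. So this limit is (\ref{ab}). The constant sequence shows that (\ref{ab}) is itself a level.

Let $p$ be its spin $b-a$. Spins are integers, so every maximizing level at every sufficiently close point has spin exactly $p$. In a small rectangle around $(s_0,u_0)$ we therefore have
\[
G(s,u)=a_p(u)\Big(1+\frac su\Big)+\frac{ps}u\,,
\]
where $a_p(u)$ is the largest value of $a$ among levels of spin $p$. Write this at $s=s_0$ and at $s=\sigma$, and eliminate $a_p(u)$:
\[
G(s_0,u)=\frac{(u+s_0)G(\sigma,u)-p(\sigma-s_0)}{u+\sigma}\le\Psi(\sigma,u)\,,
\]
where
\[
\Psi=\Phi(\sigma,u)-(\sigma-s_0)\,q(\sigma,u)\,,\qquad q=\frac{\Phi(\sigma,u)+p}{u+\sigma}\,.
\]
Equality holds at $(s_0,u_0)$. The convex function $G(s_0,\cdot)$ has a supporting line at $u_0$. Subtracting that line from $\Psi$ leaves a function with a local minimum at $(s_0,u_0)$. The Hessian of $\Psi$ there is thus positive semidefinite.

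At that point (\ref{ab}) gives $q=\Phi_s$. Hence $q_\sigma=0$ and $q_u=(\Phi_u-\Phi_s)/(s+u)$. The entries of the Hessian are $\Phi_{ss}$, $\Phi_{su}-q_u$ and $\Phi_{uu}$, and (\ref{key}) follows. $\square$

\subsection{A barrier}
First we need a crude bound. Since $RE_0$ is bounded at large $R$, the continuous function $G(s,s)$ is bounded for $s\ge\sqrt K$. For such $s$ we use $G(s,u)\le G(s,s)$. For smaller $s$ we use $G(s,u)\le G(s,K/s)$, which is at most ${\rm const}/s$ by (\ref{Fbound}). Thus, for some $B_0>0$,
\be\label{crude}
G(s,u)\le B_0(1+1/s)\quad\text{on }\mathcal G\,.
\ee

We treat the two assertions of the theorem together. For the first, fix any $\epsilon_0>0$. For the second, put $\epsilon_0=0$. Constants are chosen in the following order.
\begin{enumerate}
\item Fix $0<\gamma<\frac13$, so that $(1-\gamma)^2>\gamma(1+\gamma)$. Choose $m\ge2$ large and then $\kappa\in(0,1)$ small, such that $\Gamma\equiv m(1-\gamma)-(m+1)\kappa$ is positive and
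\be\label{choice}
\Gamma^2>m(m+1)\big(\gamma(1+\gamma)+2\kappa\big)\,.
\ee
\item Choose $B>0$ with $B\ge\bar c/24+2$ and $c/24+B\kappa\ge2B_0$.
\item Let $\mathcal K=\{c/24\le a\le2B_0+mB,\ -mB/\kappa\le b\le B\}$. Choose $u_1\ge\max(K,1/\kappa)$ such that, for $u\ge u_1$, all levels in $\mathcal K$ satisfy $b\le B-1$ and
\be\label{low}
a\le\frac c{24}+\epsilon_0\quad\text{(first assertion)},\qquad a\le\frac c{24}+\frac{C_1}u\quad\text{(second assertion)}.
\ee
The hypotheses allow this, with some constant $C_1\ge1$. For the first assertion set $C_1=1$.
\item Choose $D$ large, as required below, and in particular with $D\kappa/B>C_1^{m+1}$.
\end{enumerate}
For arbitrary $\delta>0$ define
\be
\Phi=\frac c{24}+\epsilon_0+\frac{Bs}u+X+\delta u\,,\qquad X=Du^{-\gamma}s^{-m}\,.
\ee
We claim that $G\le\Phi$ on $\mathcal D=\{u\ge u_1,\ K/u\le s\le\kappa u\}$.

The claim holds on the boundary if $D$ is large, independently of $\delta$:
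\begin{itemize}
\item On $s=\kappa u\ge1$, we have $G\le2B_0\le\Phi$.
\item On $s=K/u\le1$, we have $X\ge DK^{-\gamma}/s$, which dominates (\ref{crude}).
\item The segment $u=u_1$ is compact.
\end{itemize}
Moreover $G-\Phi\to-\infty$ as $u\to\infty$, uniformly in $s$. For $s\ge u^{-1/2}$ this is because $\delta u$ dominates (\ref{crude}). For $s<u^{-1/2}$ it is because $X\ge D/s\ge B_0/s$.

If the claim fails, $G-\Phi$ therefore attains a positive maximum $\chi$ at an interior point $(s,u)$. Apply Lemma 3 there to $\Phi+\chi$. The term $Bs/u$ cancels from the left side of (\ref{key}), leaving
\[
-\Big(\Phi_{su}+\frac{\Phi_s-\Phi_u}{s+u}\Big)=\frac X{su}\Big(m(1-\gamma)-\frac{(m+\gamma)s}{s+u}\Big)+\frac\delta{s+u}\ge\frac{\Gamma X}{su}\,.
\]
On the other hand
\[
\Phi_{ss}\Phi_{uu}=\frac{X^2}{s^2u^2}\,m(m+1)\Big(\gamma(1+\gamma)+\frac{2Bs}{uX}\Big)\,.
\]
Comparison of (\ref{key}) with (\ref{choice}) forces
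\be\label{small}
uX/s<B/\kappa\,.
\ee
In particular $s^{m+1}>D\kappa/B$, so $s>C_1\ge1$.

The level (\ref{ab}) is
\[
a=\frac c{24}+\epsilon_0+\chi+\delta u+(m+1)X\,,\qquad b=B-\frac{muX}s\,.
\]
By (\ref{small}), $-mB/\kappa\le b\le B$. By (\ref{crude}), $a=G-sb/u\le2B_0+mB$. So this level lies in $\mathcal K$.

For the first assertion this already contradicts (\ref{low}). For the second, $b\le B-1$ gives $mX\ge s/u$. Hence $a-c/24>s/u>C_1/u$, which again contradicts (\ref{low}). This proves the claim.

Letting $\delta\to0$, we obtain
\be
G(s,u)\le\frac c{24}+\epsilon_0+\frac{Bs}u+Du^{-\gamma}s^{-m}\quad\text{on }\mathcal D\,.
\ee
For any fixed $s>0$, the point $(s,u)$ lies in $\mathcal D$ once $u$ is large. Since $\epsilon_0>0$ is arbitrary in the first case, and $\gamma<\frac13$ is arbitrary in the second, both upper bounds follow. The lower bound in (\ref{T3}) comes from the levels tending to $(c/24,\bar c/24)$. $\square$

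\subsection{Proof of Theorem 3a}
The energies (\ref{TT}) solve $E+\lambda(E^2-P^2)/R=E^0$. With $t=-4\pi\lambda>0$, this is equivalent to
\be\label{abdef}
a\Big(1+\frac{tb}u\Big)=a^0\,,\qquad b\Big(1+\frac{ta}u\Big)=b^0\,,
\ee
where $a^0=c/24-h$ and $b^0=c/24-\bar h$.

Suppose that a completion exists. The retained CFT states have $E^0,P=o(R)$ uniformly, since $\nu<1$. By (\ref{TT}) their deformed levels have $a,b=o(u)$. Then (\ref{abdef}) gives $a=a^0(1+o(1))$ and $b=b^0(1+o(1))$ uniformly, and $a=a^0+O(1/u)$ on bounded sets. The additional levels have $a+b\to-\infty$ uniformly. The completion therefore flows to $(c,c)$ and satisfies both hypotheses of Theorem 3.

Consider the state $\bar L_{-n}|0\rangle$ with $n=\lfloor R^{1+\nu}/2\pi\rfloor$. It is non-zero because $c>0$, and it lies below the cutoff. It has $a^0=c/24$ and $b^0=c/24-n$. By (\ref{abdef}),
\[
b\sim-n\,,\qquad a-\frac c{24}=-\frac{tab}u\sim\frac{tc}{24}\,\frac nu\,.
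\]
Taking $s=tc/48$, we find
\be
a+\frac{sb}u-\frac c{24}\sim\frac{tc}{96\pi}\,R^{\nu-1}\,.
\ee
For $\nu>\frac13$ this contradicts the bound $O(R^{-2/3+\epsilon})$. $\square$

\subsubsection*{Remarks.}
\begin{itemize}
\item The obstruction does not depend on the exact form of (\ref{TT}). Fix $\epsilon,\Lambda>0$ and take $s=\epsilon/2\Lambda$ in (\ref{T3}). Then at large $R$ no level has both $a\ge c/24+\epsilon$ and $b\ge-\Lambda R^2$. This excludes any family of chiral levels with $24a/c\to1+2|\lambda|z+O(z^2)$ at small fixed momentum density $z=|P|/R$, whatever the higher corrections.
\item By dimensional analysis, large $R$ at fixed $\lambda$ is equivalent to $\lambda\to0^-$ at fixed $R$. Any prescription which keeps the deformed levels in this regime, with the added states decoupling, must give up one of the torus theory axioms. It may have complex energies or negative multiplicities, or fail to be modular invariant. The theorem does not exclude formulations of cutoff holography of those kinds.
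\item The exponent $\frac13$ comes from the inequality $(1-\gamma)^2>\gamma(1+\gamma)$. We do not know whether completions exist with a lower cutoff.
\end{itemize}

\section{Some examples}\label{s6}

\subsection{Positive coupling}
For $\lambda>0$ the deformed partition function converges and is modular invariant when $R,\beta>R_0=(2\pi c\lambda/3)^{1/2}$; see \cite{DGH,DJ} and \cite[Thm.~2a]{Cardy}. It is therefore a torus theory, and completions exist for this sign. Its scaling function is
\be
c_{\rm eff}(R)=\frac{3R^2}{\pi\lambda}\Big(1-\sqrt{1-R_0^2/R^2}\Big)\,.
\ee
This is a series in $R^{-2}$ with positive coefficients, so it is convex and decreasing in $R^2$. The chiral levels considered above now have $a<c/24$, as Theorem 3 allows.

\subsection{Non-unitary flows}
Our proofs never use an inner product. Theorem 2 therefore applies to a flow between non-unitary CFTs whenever its spectrum is real at every $R$ and its ordinary trace satisfies (i) and (ii) with $R_0=0$. It then orders the effective central charges.

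Non-monotonic scaling functions were found in \cite{DDT} for flows between non-unitary minimal models. By Theorem 2a, no such function can be the ground state scaling function of a real, positive, modular invariant spectrum obeying the spectrum condition.

\subsection{Examples built from the modular function $J$}
Let $J=q^{-1}+196884q+\cdots$ with $q=\erm^{2\pi\ii\tau}$. The function
\[
Z=J(\tau)+24\,\erm^{-R\beta}
\]
is a torus theory. It interpolates between the partition functions of the Leech lattice theory at small $R$ and the Monster theory at large $R$, with $c(R)=24$ throughout. So the inequality $c_{UV}\ge c_{IR}$ cannot be made strict on the basis of these axioms.

Finally, take $Z=Z_c+J+\bar J$, with $Z_c$ as in (\ref{Zc}) and $12<c<24$. Its ground state has $P=0$ and $c_{\rm eff}=c$, but $c(R)=24$. The spectrum condition is thus not a consequence of the axioms. This is why Theorem 2 is stated for $c(R)$ rather than $c_{\rm eff}(R)$, and why Theorem 3 has to allow for level crossings.

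\begin{thebibliography}{99}
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, \emph{On space of integrable quantum field theories}, arXiv:1608.05499.
\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, \emph{$T\bar T$-deformed 2D quantum field theories}, arXiv:1608.05534.
\bibitem{Cardy} J.~Cardy, \emph{$\TT$-deformed modular forms}, arXiv:2201.00478.
\bibitem{MMV} L.~McGough, M.~Mezei and H.~Verlinde, \emph{Moving the CFT into the bulk with $T\bar T$}, arXiv:1611.03470.
\bibitem{ADGJK} O.~Aharony, S.~Datta, A.~Giveon, Y.~Jiang and D.~Kutasov, \emph{Modular invariance and uniqueness of $T\bar T$ deformed CFT}, arXiv:1808.02492.
\bibitem{Zam} A.~B.~Zamolodchikov, \emph{Irreversibility of the flux of the renormalization group in a 2D field theory}, JETP Lett.\ {\bf43} (1986) 730.
\bibitem{HM} T.~Hartman and G.~Mathys, \emph{Null energy constraints on two-dimensional RG flows}, JHEP {\bf01} (2024) 102.
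\bibitem{CH} H.~Casini and M.~Huerta, \emph{A finite entanglement entropy and the $c$-theorem}, hep-th/0405111.
\bibitem{CDR} O.~A.~Castro-Alvaredo, B.~Doyon and F.~Ravanini, \emph{Irreversibility of the renormalization group flow in non-unitary quantum field theory}, arXiv:1706.01871.
\bibitem{CNF} A.~H.~Castro Neto and E.~Fradkin, \emph{The thermodynamics of quantum systems and generalizations of Zamolodchikov's C-theorem}, cond-mat/9301009.
\bibitem{Zab} M.~Zabzine, \emph{A finite temperature generalization of Zamolodchikov's C-theorem}, hep-th/9705015.
\bibitem{DFKW} L.~V.~Delacr\'etaz, A.~L.~Fitzpatrick, E.~Katz and M.~T.~Walters, \emph{Thermalization and hydrodynamics of two-dimensional quantum field theories}, arXiv:2105.02229.
\bibitem{HL} W.~A.~Hiscock and L.~Lindblom, \emph{Stability and causality in dissipative relativistic fluids}, Ann.\ Phys.\ {\bf151} (1983) 466.
\bibitem{GAH} L.~Gavassino, M.~Antonelli and B.~Haskell, \emph{Thermodynamic stability implies causality}, arXiv:2105.14621.
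\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, \emph{Causality, analyticity and an IR obstruction to UV completion}, hep-th/0602178.
\bibitem{HKS} T.~Hartman, C.~A.~Keller and B.~Stoica, \emph{Universal spectrum of 2d conformal field theory in the large $c$ limit}, arXiv:1405.5137.
\bibitem{BCM} L.~Buisine, H.~Casini and L.~Martinek, \emph{Finding CFTs from spatial positivity of partition functions}, arXiv:2610.30234.
\bibitem{OS} K.~Osterwalder and R.~Schrader, \emph{Axioms for Euclidean Green's functions II}, Commun.\ Math.\ Phys.\ {\bf42} (1975) 281.
\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull.\ Amer.\ Math.\ Soc.\ {\bf27} (1992) 1.
\bibitem{Luk} E.~Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin, London, 1970.
\bibitem{DGH} S.~Dubovsky, V.~Gorbenko and G.~Hern\'andez-Chifflet, \emph{$T\bar T$ partition function from topological gravity}, arXiv:1805.07386.
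\bibitem{DJ} S.~Datta and Y.~Jiang, \emph{$T\bar T$ deformed partition functions}, arXiv:1806.07426.
\bibitem{DDT} P.~Dorey, C.~Dunning and R.~Tateo, \emph{New families of flows between two-dimensional conformal field theories}, hep-th/0001185.
\end{thebibliography}

\end{document}
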